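\documentclass[11pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newcommand{\rc}{\operatorname{rc}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\zero}{\mathbf{0}}
\newcommand{\unit}{\mathbf{e}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\title{A direct proof that the standard simplex has\\ logarithmic relaxation complexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
    The relaxation complexity $\rc(\Delta_d)$ of the discrete standard simplex $\Delta_d = \{\zero, \unit_1, \dots, \unit_d\}$ counts the linear inequalities needed to cut $\Delta_d$ out of $\Z^d$.
    Averkov, Keil, and Weltge (2026) obtained $\rc(\Delta_d) = \Theta(\log d)$ from a recursive construction and a lower bound of Averkov and Schymura (2022).
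    We replace the recursion by one explicit system of inequalities, which is verified by a single counting step.
    The same system lowers the upper bound from about $3.79 \log_2 d$ to $(2+o(1)) \log_2 d$.
    A short proof of the lower bound is included.
\end{abstract}

\section{Introduction}

A \emph{relaxation} of a set $X \subseteq \Z^d$ is a polyhedron in $\R^d$ whose integer points are exactly the points of $X$.
The least number of facets of such a polyhedron is the \emph{relaxation complexity} $\rc(X)$.
Kaibel and Weltge~\cite{KW} defined this quantity to measure how large an integer program must be if no additional variables are allowed.

One of their questions concerns the discrete standard simplex $\Delta_d = \{\zero, \unit_1, \dots, \unit_d\}$, which consists of the origin and the unit vectors of $\R^d$, where $d \ge 1$.
Its convex hull has $d+1$ facets, and no rational relaxation has fewer.
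They asked whether irrational coefficients can help.
Averkov and Schymura~\cite{AS} showed that they cannot for $d \le 4$, and that $\Omega(\log d)$ facets are always necessary.
Aprile, Averkov, Di Summa, and Hojny~\cite{AADH} showed that they do help for all $d \ge 5$, and that $O(d/\sqrt{\log d})$ facets suffice.
Recently, Averkov, Keil, and Weltge~\cite{AKW} found relaxations with $O(\log d)$ facets, which settled the order of growth.

\begin{theorem}[\cite{AKW,AS}]
    \label{thmMain}
    The relaxation complexity of $\Delta_d$ is $\Theta(\log d)$.
\end{theorem}

The upper bound in~\cite{AKW} is assembled from three statements.
Taking the free join of a finite set with itself costs at most four facets, the free join of two standard simplices is unimodularly equivalent to a standard simplex, and $\rc(\Delta_d)$ is monotone in $d$.
The first two are applied recursively, and the third covers the dimensions that the recursion skips.

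In this paper, we give a proof that needs neither these statements nor an induction.
We label the points of $\Delta_d$ by distinct $k$-element subsets of $[m] = \{1,\dots,m\}$ and write down two inequalities for each element of $[m]$, in the original coordinates.
At an integer solution, the labels of all nonzero barycentric coordinates must fit into one set of size $k$, so only one such coordinate exists.
This also improves the leading constant of~\cite{AKW} from about $3.79$ to $2$.

Two ingredients of the construction come from earlier work.
From~\cite[Lemma~2.2]{AKW} we take the device of bounding a linear form with rationally independent coefficients by an integer-valued one, so that many variables vanish as soon as the latter does.
Rational independence had already been exploited in~\cite{KW,AADH}.
Moreover, labeling alternatives by words of logarithmic length is familiar from formulations with auxiliary binary variables, see Vielma and Nemhauser~\cite{VN}.
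What we add is the labeling by arbitrary sets of equal size, together with the count that takes the place of the recursion.

\section{Construction}

The following lemma contains the entire construction.

\begin{lemma}
    \label{lemUpper}
    If $d + 1 \le \binom{m}{k}$ for positive integers $m$ and $k$, then $\rc(\Delta_d) \le 2m$.
\end{lemma}
\begin{proof}
    Pick distinct $k$-element sets $S_0, \dots, S_d \subseteq [m]$ and numbers $\alpha_0, \dots, \alpha_d \in [0,1]$ that are linearly independent over $\Q$, for instance $\alpha_i = \pi^{-i}$.
    For $x \in \R^d$, abbreviate $x_0 = 1 - x_1 - \dots - x_d$, and consider the $2m$ inequalities
    \begin{equation}
        \label{eqSystem}
        0 \;\le \sum_{i \,:\, j \in S_i} \alpha_i x_i \;\le \sum_{i \,:\, j \in S_i} x_i \qquad \text{for all } j \in [m].
    \end{equation}
    They hold on $\Delta_d$, because there $x_0, \dots, x_d \ge 0$.

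    Conversely, let $x \in \Z^d$ satisfy~\eqref{eqSystem}.
    The $m$ right-hand sums are non-negative integers, and they add up to $k(x_0 + \dots + x_d) = k$.
    Hence, the set $T$ of all $j \in [m]$ with a positive right-hand sum has at most $k$ elements.
    If $x_i \ne 0$, then by linear independence the middle sum is nonzero for every $j \in S_i$.
    This gives $S_i \subseteq T$, and therefore $S_i = T$.
    As the sets $S_i$ are distinct, at most one of $x_0, \dots, x_d$ is nonzero.
    Their sum is $1$, so $x \in \Delta_d$.
\end{proof}

\section{Lower bound}

To keep the proof of Theorem~\ref{thmMain} self-contained, we also prove the lower bound.
The idea of grouping points by their tight inequalities is due to Averkov and Schymura~\cite[Section~2]{AS}.
Where they invoke a lemma on lattice points in unbounded polyhedra, we apply Dirichlet's box principle directly.

\begin{lemma}
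    \label{lemLower}
    If $\Delta_d$ has a relaxation with $m$ facets, then $d + 1 \le (m+1) 2^m$.
\end{lemma}
\begin{proof}
    The relaxation is full-dimensional, so it is described by a system $Ax \le b$ of $m$ inequalities.
    Suppose that $d + 1 > (m+1) 2^m$.
    Then some $m+2$ distinct points $p_0, \dots, p_{m+1} \in \Delta_d$ have the same set of tight inequalities.
    Choose $\varepsilon > 0$ such that all other inequalities have slack at least $\varepsilon$ at $p_0$.

    Since $\Delta_d$ is affinely independent, the $N^{m+1}$ integer vectors $\sum_{i=1}^{m+1} \lambda_i (p_i - p_0)$ with $\lambda \in [N]^{m+1}$ are distinct.
    As $N \to \infty$, their images under $A$ have norm $O(N)$ and are thus covered by $O(N^m)$ axis-parallel cubes of side length $\varepsilon$ in $\R^m$.
    For large $N$, two of the vectors are therefore mapped into the same cube, and their difference $z \in \Z^d \setminus \{\zero\}$ satisfies $\|Az\|_\infty \le \varepsilon$.

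    The rows of $A$ that are tight at $p_0$ vanish on every $p_i - p_0$, and hence on $z$.
    By the choice of $\varepsilon$, both points $p_0 \pm z$ then satisfy all $m$ inequalities.
    So $\Delta_d$ contains the three collinear points $p_0 - z$, $p_0$, $p_0 + z$, a contradiction.
\end{proof}

Now apply Lemma~\ref{lemUpper} with $k = \lceil \log_2(d+1) \rceil$ and $m = 2k$, using $\binom{2k}{k} \ge 2^k$, and Lemma~\ref{lemLower} with $m = \rc(\Delta_d)$, using $m + 1 \le 2^m$.
This yields
\[
    \tfrac12 \log_2 (d+1) \le \rc(\Delta_d) \le 4 \lceil \log_2 (d+1) \rceil
\]
for every $d \ge 1$, and Theorem~\ref{thmMain} is proved.

\section{Remarks}

\subsection{Leading constant}

The value of $c = \limsup_{d \to \infty} \rc(\Delta_d)/\log_2 d$ is posed as an open question in~\cite{AKW}, where the bounds $1 \le c \le 6/\log_2 3 \approx 3.79$ are recorded.
The largest of the $m+1$ binomial coefficients of order $m$ satisfies
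\[
    \binom{m}{\lfloor m/2 \rfloor} \ge \frac{2^m}{m+1}.
\]
For fixed $\eta > 0$ and $m = \lceil (1+\eta) \log_2 d \rceil$, the right-hand side exceeds $d+1$ once $d$ is large.
Hence, Lemma~\ref{lemUpper} gives
\[
    \rc(\Delta_d) \le (2 + o(1)) \log_2 d,
\]
so that $1 \le c \le 2$.
We do not know where in this interval $c$ lies.

\subsection{Comparison with the recursive construction}

Let $q \ge 2$ be an integer and $k = \lceil \log_q(d+1) \rceil$, and split $[qk]$ into $k$ blocks of size $q$.
There are $q^k \ge d+1$ sets that contain exactly one element of each block.
Using only such labels in~\eqref{eqSystem} gives $\rc(\Delta_d) \le 2q \lceil \log_q(d+1) \rceil$, which is precisely the bound derived in~\cite[Section~3.1]{AKW} from iterated $q$-fold free joins.
The blocks correspond to the levels of that recursion.
The count in Lemma~\ref{lemUpper} shows that they are not needed, and this accounts for both the shorter proof and the smaller constant.

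The recursion has two by-products, beyond Theorem~\ref{thmMain}, that we do not reprove.
It applies to the free join of any finite set with itself, and it gives logarithmic size over coefficient fields of degree $\Omega(d/\log d)$ over $\Q$.
As written, the system~\eqref{eqSystem} requires degree at least $d+1$.

\end{document}
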